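# The obstacle problem for p-elastic graphs: uniqueness, symmetry and sharp existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the $p$-elastic energy, $1<p<\infty$, among pinned graphs lying above a continuous obstacle. The energy is neither convex nor coercive. We prove that, for every obstacle, any critical point is the unique global minimizer. We also find two explicit barriers $L\le U$. A minimizer exists if the obstacle lies strictly below $L$, and only if it lies strictly below $U$. The first condition is necessary for cone obstacles and the second is sufficient for symmetric obstacles, so both are optimal. The results are new already for Euler's elastica, $p=2$.

## 1. Introduction

Fix $p\in(1,\infty)$ and put
$$q=\frac1p,\qquad r=1-q,\qquad g(s)=(1+s^2)^{-1-r/2}.$$
The $p$-elastic energy of $v\in\mathcal W:=W^{2,p}(0,1)\cap W^{1,p}_0(0,1)$ is
$$E(v)=\int_0^1|\kappa_v|^p\sqrt{1+v'^2}\,dx=\int_0^1\big(g(v')|v''|\big)^p\,dx .$$
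An *obstacle* is a function $\psi\in C[0,1]$ with $\psi(0),\psi(1)<0<\max\psi$. Let
$$K_\psi=\{v\in\mathcal W: v\ge\psi\},\qquad m(\psi)=\inf_{K_\psi}E .$$
We call $\psi$ *solvable* if the infimum is attained. A *critical point* is a function $u\in K_\psi$ with $DE(u)(v-u)\ge0$ for all $v\in K_\psi$. *Symmetric* means invariant under $x\mapsto1-x$. A *cone with tip* $(x_0,y_0)$ is an obstacle that is affine on $[0,x_0]$ and on $[x_0,1]$, with $\psi(x_0)=y_0$.

Set
$$c=\int_{\mathbb R}g,\qquad X(s)=\int_s^\infty g(t)\,dt,\qquad Y(s)=\int_s^\infty t\,g(t)\,dt=\frac1r(1+s^2)^{-r/2}.$$
The curve $(X(s),Y(s))/c$, $s\in\mathbb R$, is the graph of a symmetric, strictly concave function $U$ on $(0,1)$, with slope $s$ at parameter $s$. It satisfies $g(U')|U''|=c$ and extends continuously by $U(0)=U(1)=0$. This is an arch of the rectangular $p$-elastica. Its height is $h_*=1/(rc)$.

### Previous results

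The problem was introduced for $p=2$ by Dall'Acqua and Deckelnick [3], and for general $p$ by Dall'Acqua, Müller, Okabe and Yoshizawa [4]. To my knowledge, the best previous results are the following; see also the recent survey [11, §2].

* **Existence.** A minimizer exists if $m(\psi)<(c/2)^p$. For symmetric $\psi<U$ there is a minimizer *among symmetric functions*. One always has $m(\psi)\le c^p$ [3, 4].
* **Nonexistence.** Symmetric cones of height at least $h_*$ are not solvable. This is due to Müller [8], Miura [7] and Yoshizawa [10] for $p=2$, and to [4] for all $p$. For $p=2$, Grunau and Okabe [5] extend the height bound $h_*$ to symmetric solutions for general symmetric obstacles.
* **Uniqueness.** This was known for symmetric cones *within the symmetric class* [4, 7, 9, 10].
* **Symmetry.** Some minimizer is symmetric if $\psi$ is symmetric, increasing on $[0,\frac12]$, and small [4, 9].

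Thus, even for symmetric cones, it was not known in general whether the symmetric solution minimizes $E$ in $K_\psi$. Müller [9, §2] conjectured that it does. Uniqueness without a symmetry assumption is raised at the end of [7]. Symmetry for general symmetric obstacles, and sharpness of $m(\psi)\le c^p$ for large obstacles, are stated as expectations in [4, §4].

### New results

**Theorem 1.** *Let $1<p<\infty$ and let $\psi$ be any obstacle. If $u$ is a critical point, then*
$$E(v)>E(u)\qquad\text{for all }v\in K_\psi\setminus\{u\},$$
*and every minimizing sequence converges to $u$ in $W^{2,p}$. In particular, there is at most one critical point, and it is symmetric whenever $\psi$ is.*

To state the existence theorem, let $R:(0,1)\to(0,\infty)$ be the function whose graph is the curve
$$\frac{(X(s),Y(s))}{X(s)+sY(s)},\qquad s>0,$$
and put
$$L(x)=\min\{U(x),R(x),R(1-x)\}.$$
We show in §4.1 that there is $\bar x\in(0,\frac12)$ such that $L=U$ on $[\bar x,1-\bar x]$ and $L<U$ on the rest of $(0,1)$. For $p=2$, $\bar x\approx0.143$. We write $\hat f$ for the least concave majorant of $f$.

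**Theorem 2.** *Let $1<p<\infty$ and let $\psi$ be an obstacle.*

*(a) If $\psi$ is solvable, its minimizer satisfies $\psi\le u<U$ on $(0,1)$.*

*(b) If $\psi<L$ on $(0,1)$, then $\psi$ is solvable.*

*(c) A symmetric obstacle is solvable if and only if $\psi<U$ on $(0,1)$.*

*(d) A cone with tip $(x_0,y_0)$ is solvable if and only if $y_0<L(x_0)$.*

*(e) If $\psi$ is symmetric and not solvable, then $m(\psi)=c^p$. The same value is taken whenever $\widehat{\psi_+}(x_0)\ge U(x_0)$ for some $x_0\in(\bar x,1-\bar x)$, in particular whenever $\max\psi\ge2h_*$.*

No single barrier can characterize solvability, because solvability is not monotone in the obstacle. Indeed, a cone $\psi$ with $L(x_0)\le y_0<U(x_0)$ is not solvable by (d). The larger obstacle $\max\{\psi,\psi(1-\cdot)\}$ is solvable by (c).

Theorem 1 also determines the long-time behaviour of the obstacle elastic flow. For $p=2$ and $u_0\in K_\psi$ with $E(u_0)<c^2/4$, Müller [9, Theorems 2.6 and 2.11] constructs a global $L^2$-gradient flow in $K_\psi$. He shows that every sequence of times tending to infinity has a subsequence along which the flow converges in $C^1$ to a critical point. He obtains full convergence for symmetric cones and small symmetric data. Uniqueness of the critical point immediately gives the general case.

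**Corollary 3.** *Let $p=2$. For every obstacle $\psi$ and every $u_0\in K_\psi$ with $E(u_0)<c^2/4$, this flow converges in $C^1[0,1]$ to the unique minimizer.*

The paper [4] also treats energies in which $g$ is replaced by a general weight. In that generality, symmetry and uniqueness fail.

**Proposition 4.** *There are a smooth, even, positive weight $\gamma$ with $s\gamma(s)\in L^1(\mathbb R)$ and a symmetric cone $\psi$ such that $\int_0^1\gamma(v')^2v''^2\,dx$ has minimizers in $K_\psi$, none of which is symmetric.*

### Method

For convex arcs with prescribed end directions, the bending energy is convex in the radius of curvature, viewed as a function of the tangent direction. This idea goes back to Born [2] and is used in [1] and [6, §5.3]. Here the end directions are free, and that convexity is lost.

We attach to a critical point a concave function $M$ of the slope, a power of Euler's substitution from [4]. By changing the two ends of $M$, we obtain a lower bound for the energy of competitors with any given range of slopes. These bounds are weighted versions of the Hölder estimate in [3, 4]. The main step is to prove that all of them are at least $E(u)$. It rests on a balance of torques, which comes from the rotation invariance of $E$.

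## 2. Critical points in the slope variable

In §§2–3, $u$ is a fixed critical point and $E_0=E(u)$. We use the following regularity result.

**Known result** [4, Propositions 2.1, 3.1 and 3.6]. *One has $u\in C^2[0,1]$, $u''<0$ on $(0,1)$, and $u''(0)=u''(1)=0$. The function $w=(g(u')|u''|)^{p-1}$ is Lipschitz. Moreover, $g(u')w'$ agrees a.e. with a bounded nonincreasing function that is locally constant on $\{u>\psi\}$.*

Proposition 2.1 of [4] is stated for minimizers, but its proof uses only the variational inequality.

### 2.1. The function $M$

Let $a=u'(0)>0$ and $b=u'(1)<0$. Let $x(s)$ be the inverse of $u'$, and put $y(s)=u(x(s))$. Define $M$ on $[b,a]$ by
$$M(u')=\big(g(u')|u''|\big)^p=w^{1/r}.$$
Then $M'(u')=-r^{-1}g(u')w'$ a.e. Hence $M$ is concave, positive on $(b,a)$, zero at $a$ and $b$, and affine near both ends. Extend it affinely to $\mathbb R$, and write
$$V_-=M'(a)<0<V_+=M'(b),\qquad \overline M=\max M.$$
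The set $S=\operatorname{supp}M''$ is a nonempty compact subset of $(b,a)$, and
$$x(s)\in\{u=\psi\}\qquad\text{for }s\in S.\tag{1}$$
Put $s_-=\min S$ and $s_+=\max S$.

Let $\rho=-x'=gM^{-q}$ on $(b,a)$ and $\rho=0$ elsewhere. Then
$$x(s)=\int_s^a\rho,\qquad y(s)=\int_s^a t\rho(t)\,dt,\qquad x(b)=1,\qquad y(b)=0.$$
We also need
$$e(s)=\int_s^aM\rho,\qquad n(s)=x(s)+sy(s),\qquad h(s)=y(s)-sx(s)=\int_0^1(u'-s)_+\,dx .$$
Note that $e(b)=\int_b^a gM^r=E_0$, and that $h>0$ on $(b,a)$.

The reflected function $u(1-\cdot)$ is critical for $\psi(1-\cdot)$. Reflection replaces $(s,x,y,M,n)$ by $(-s,1-x,y,M,1-n)$.

### 2.2. Changing the ends of $M$

For $V\in\mathbb R$, set
$$H(V)=\max_{s_-\le s\le s_+}\big(M(s)-Vs\big),\qquad \ell_V(s)=H(V)+Vs,$$
and let $\sigma(V)$ be the largest maximizer. Then $\sigma$ is nonincreasing, and $\ell_V=M$ at $\sigma(V)$. Also $\sigma(V)\in S$, since $M$ cannot be affine near a largest maximizer lying in $(s_-,s_+)$. The function $H$ is convex. For a.e. $V$ the maximizer is unique and $H'(V)=-\sigma(V)$.

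Thus $\partial_V\ell_V(s)=s-\sigma(V)$ is nondecreasing in $V$. For $V\le W$ it follows that
$$N_{V,W}(s):=\min_{V\le t\le W}\ell_t(s)=\ell_W(s)-\int_V^W(s-\sigma(t))_+\,dt.\tag{2}$$
This concave function equals $\ell_W$ to the left of $\sigma(W)$ and $\ell_V$ to the right of $\sigma(V)$. Between these points it equals $M$, because there the supporting lines of $M$ have slopes in $[V,W]$. In particular, $N_{V_-,V_+}=M$.

For $V\le V_+$ we abbreviate
$$M_V:=N_{V,V_+}=M+\int_{V_-}^V(\,\cdot-\sigma(t))_+\,dt.\tag{3}$$
So $M_V=M$ to the left of $\sigma(V)$, and $M_V=\ell_V$ to the right. For $V<0$, the zero of $\ell_V$ is
$$A(V)=\max_{s_-\le s\le s_+}\Big(s+\frac{M(s)}{|V|}\Big).$$
The map $A$ is an increasing homeomorphism from $(-\infty,0)$ onto $(s_+,\infty)$, and $A(V_-)=a$.

### 2.3. Balance of torques

Define $Tf(s)=sf(s)-(1+s^2)f'(s)$. Since $Y'=-sg$ and $rY=(1+s^2)g$, every positive locally Lipschitz function $f$ satisfies
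$$(f^rY)'=-g\,f^{-q}\,Tf.\tag{4}$$
This identity is where the particular form of $g$ enters. Direct computation gives
$$T\ell_V=H(V)s-V,\qquad T(s-\sigma)_+=-(1+\sigma s)\mathbf 1_{\{s>\sigma\}}.$$

For $V\le V_+$, put $J(V)=\int_b^aT(M-M_V)\,\rho\,ds$. We evaluate this integral first by (4), and then by (3) and Fubini's theorem. With $\sigma=\sigma(V)$,
$$J(V)=M(\sigma)^rY(\sigma)-H(V)y(\sigma)+Vx(\sigma)=\int_{V_-}^Vn(\sigma(t))\,dt.\tag{5}$$
For $V=V_+$ we have $M_V=\ell_{V_+}$. Since $\int_b^a(TM)\rho=0$ by (4), and $x(b)=1$, $y(b)=0$, we get
$$\int_{V_-}^{V_+}n(\sigma(t))\,dt=V_+.\tag{6}$$

**Lemma 5.**

*(i) $M^qy<Y$ on $(b,a)$.*

*(ii) $J\le0$ on $(-\infty,V_-]$, and $J\ge0$ on $[V_-,0]$.*

*(iii) $u<U$ on $(0,1)$.*

*(iv) $y(s)/x(s)<Y(s)/X(s)$ for $0<s<a$.*

*Proof.* (i) The function $z=M^qy-Y$ satisfies $z'=qM^{q-1}M'y$. So $z$ is maximal at $\sigma(0)$, where $M$ is maximal. After reflection we may assume $\sigma(0)\ge0$. Then $n(\sigma(t))>0$ for $t<0$, and (5) gives
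$$0<J(0)=-\overline M^{\,r}z(\sigma(0)).$$

(ii) Insert $H(V)=M(\sigma)-V\sigma$ into (5) and use (i):
$$J(V)=-M(\sigma)^rz(\sigma)+Vn(\sigma)>Vn(\sigma).$$
Hence $n(\sigma(V))>0$ whenever $V<0$ and $J(V)\le0$. Since $J(V_-)=0$ and $J'=n\circ\sigma$ a.e., the function $J$ cannot become negative on $[V_-,0]$. Taking $V=V_-$ also gives $n(s_+)>0$. For $V\le V_-$ we have $\sigma(V)=s_+$, so $J(V)=(V-V_-)n(s_+)\le0$.

(iii) Otherwise $u-U$ has a nonnegative maximum at an interior point. There $u'=U'=s$, say, and $|u''|\ge|U''|$. Thus $M(s)^q\ge c$ and $y(s)\ge Y(s)/c$, contradicting (i).

(iv) By (i), $(y/Y)'=s\rho z/Y^2<0$ on $(0,a)$. Integrating by parts,
$$x(s)=\frac{y(s)}s-\int_s^a\frac{y(t)}{t^2}\,dt>\frac{y(s)}{Y(s)}\left(\frac{Y(s)}s-\int_s^\infty\frac{Y(t)}{t^2}\,dt\right)=\frac{y(s)}{Y(s)}X(s).\qquad\square$$

## 3. Every critical point is the unique minimizer

### 3.1. Changing one end

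For $V\le0$, define
$$I(V)=\int_b^a(M_V-M)\rho\,ds,\qquad \Delta(V)=\int_{\mathbb R}g\,\big[(M_V)_+^r-M_+^r\big]\,ds.$$
By (3),
$$I(V)=\int_{V_-}^Vh(\sigma(t))\,dt.\tag{7}$$
In particular, $I$ is strictly increasing and has the sign of $V-V_-$. We will bound $\Delta$ from below in terms of $I$.

Put $\Lambda(s)=M(s)y(s)-se(s)$. Then $\Lambda'=M'y-e$, so by concavity
$$\Lambda-s\Lambda'=(M-sM')y\ge M(0)y>0\qquad\text{a.e. on }(b,a).$$
Clearly $\Lambda>0$ on $(b,0]$. On $(0,a)$ the quotient $\Lambda/s$ decreases strictly to $0$, so $\Lambda>0$ there too. It follows that
$$k(s):=-\frac{s}{\Lambda(s)}\quad\text{is decreasing on }(b,a).$$
Fix any maximum point $s_0$ of $M$ and put $k_0=k(s_0)$. For $V\le0$ we have $\sigma(V)\ge s_0$, and hence
$$k(\sigma(V))\le k_0.\tag{8}$$

For real numbers $k,\xi$ with $1+k\xi>0$, let
$$\phi_k(\xi)=\frac{(1+k\xi)^r-1}{k}\quad(k\ne0),\qquad \phi_0(\xi)=r\xi.$$
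Since $0<r<1$, the difference $\xi-\phi_k(\xi)$ has the sign of $\xi$, strictly when $\xi\neq0$.

**Lemma 6.** *The set $D=\{V\le0:1+k_0I(V)>0\}$ is an interval containing $[V_-,0]$. If $k_0\le0$, then $D=(-\infty,0]$. The function*
$$Z=\Delta-\phi_{k_0}(I)$$
*is continuous on $D$, vanishes at $V_-$, and is positive on $D\setminus\{V_-\}$.*

*Proof.* We write $H,\sigma,I,\Delta,J$ for the values at $V$. The functions $x,y,e,h$ are evaluated at $\sigma$.

*Step 1: the set $D$.* We have $Hx+Vy=\int_\sigma^a\ell_V\rho=e+I$. Together with $H+V\sigma=M(\sigma)$, this gives
$$Hh=\Lambda(\sigma)-\sigma I=\Lambda(\sigma)\big(1+k(\sigma)I\big).\tag{9}$$
If $V\in[V_-,0]$, then $H>0$, because $H=|V|A(V)\ge|V|a$ for $V<0$ and $H(0)=\overline M$. Since $I\ge0$, (8) and (9) give $1+k_0I\ge1+k(\sigma)I>0$. The claims about $D$ now follow from the monotonicity of $I$.

If $V\in D$ and $V<V_-$, then $I<0$, so $1+k(\sigma)I\ge1+k_0I>0$. By (9), $H>0$ again. Thus both $H$ and $1+k(\sigma)I$ are positive throughout $D$.

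*Step 2: a differential equation for $\Delta$.* For $V<0$, let $\tilde\rho=g\ell_V^{-q}$ on $(\sigma,A(V))$ and $\tilde\rho=0$ elsewhere. Set
$$\tilde h(V)=\int_\sigma^\infty(s-\sigma)\tilde\rho\,ds.$$
For fixed $s$, the map $V\mapsto M_V(s)$ is Lipschitz and nondecreasing, with derivative $(s-\sigma(V))_+$. So $V\mapsto(M_V(s))_+^r$ is locally absolutely continuous. The chain rule and Tonelli's theorem give
$$\Delta(V)=r\int_{V_-}^V\tilde h(t)\,dt\qquad(V\le0).$$
As $\Delta(0)$ is finite, $\Delta$ is absolutely continuous on compact subintervals of $(-\infty,0]$.

By the definitions of $I$ and $\Delta$,
$$\int_\sigma^\infty\ell_V\,(\rho-\tilde\rho)\,ds=(e+I)-(e+\Delta)=I-\Delta.$$
By (4) with $f=\ell_V$, and by (5),
$$\int_\sigma^\infty(Hs-V)(\rho-\tilde\rho)\,ds=Hy-Vx-M(\sigma)^rY(\sigma)=-J.$$
Now integrate the algebraic identity
$$(H^2+V^2)(s-\sigma)=M(\sigma)(Hs-V)+(V-H\sigma)\,\ell_V(s)$$
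against $\rho-\tilde\rho$ over $(\sigma,\infty)$. The left side gives $(H^2+V^2)(h-\tilde h)$. Therefore, for a.e. $V<0$,
$$\frac{\Delta'}r=\tilde h=h-\beta(I-\Delta)+\frac{M(\sigma)J}{H^2+V^2},\qquad \beta:=\frac{V-H\sigma}{H^2+V^2}.\tag{10}$$

*Step 3: comparison.* For $V\in D$ with $V<0$,
$$\beta+\frac\sigma H=\frac{V\,M(\sigma)}{H(H^2+V^2)}<0.$$
Using (9), and then (8) with the positivity from Step 1, we obtain
$$\beta<-\frac\sigma H=\frac{h\,k(\sigma)}{1+k(\sigma)I}\le\frac{h\,k_0}{1+k_0I}=:\beta_0.\tag{11}$$
By (7), the function $\Phi=\phi_{k_0}(I)$ satisfies
$$\frac{\Phi'}r=h\,\frac{1+k_0\Phi}{1+k_0I}=h-\beta_0(I-\Phi).$$
Subtracting this from (10) gives
$$\frac{Z'}r-\beta Z=(\beta_0-\beta)(I-\Phi)+\frac{M(\sigma)J}{H^2+V^2}\qquad\text{a.e. on }D.$$
By (11) and Lemma 5(ii), the right side is positive for $V_-<V<0$ and negative for $V<V_-$. The coefficient $\beta$ is locally bounded on $D$, including at $V=0$, and $Z(V_-)=0$. Multiplying by the integrating factor $\exp(-r\int_{V_-}^V\beta)$ and integrating from $V_-$ proves that $Z>0$ on $D\setminus\{V_-\}$. $\square$

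### 3.2. Changing both ends

A star denotes the corresponding quantity for $u(1-\cdot)$, with the maximum point $-s_0$. Thus $V_-^*=-V_+$ and
$$k_0=-\frac{s_0}{\Lambda(s_0)},\qquad k_0^*=\frac{s_0}{\Lambda(s_0)+s_0E_0},\tag{12}$$
where both denominators are positive.

**Lemma 7.** *Let $V<0<W$ and $N=N_{V,W}$, and put*
$$P=\int_0^1N(u')\,dx,\qquad Q=\int_{\mathbb R}gN_+^r\,ds.$$
*If $P>0$, then $V\in D$, $-W\in D^*$, and*
$$Q\ge E_0^{\,q}P^r+Z(V)+Z^*(-W).$$

*Proof.* Write $I=I(V)$ and $I^*=I^*(-W)$. The two changes of $M$ take place on opposite sides of $s_0$. Hence
$$P=E_0+I+I^*,\qquad Q=E_0+\Delta(V)+\Delta^*(-W).$$
It remains to check the two memberships and to prove
$$E_0+\phi_{k_0}(I)+\phi_{k_0^*}(I^*)\ge E_0^{\,q}P^r.\tag{13}$$

If $s_0=0$, then $k_0=k_0^*=0$. The memberships are trivial, and (13) is Young's inequality $qE_0+rP\ge E_0^qP^r$.

Otherwise we may assume $s_0<0$, by reflection. By (12),
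$$\alpha:=-1/k_0^*>0,\qquad 1/k_0=E_0+\alpha.$$
Since $k_0^*<0$, Lemma 6 gives $-W\in D^*$, that is, $\alpha-I^*>0$. Then $E_0+\alpha+I=P+(\alpha-I^*)>0$, which means $V\in D$. The left side of (13) equals
$$(E_0+\alpha)^q\big(P+(\alpha-I^*)\big)^r-\alpha^q(\alpha-I^*)^r.$$
By Hölder's inequality for sums of two terms, this is at least $E_0^qP^r$. $\square$

### 3.3. The lower bound

**Proposition 8.** *Let $v\in\mathcal W$ satisfy $\hat v\ge u$ on $\{u=\psi\}$. Then there are $V<0<W$ with $\ell_V(\max v')=0=\ell_W(\min v')$, and*
$$E(v)^q\ge E_0^{\,q}+\overline M^{\,-r}\big(Z(V)+Z^*(-W)\big)\ge E_0^{\,q}.\tag{14}$$

*Proof.* For $\sigma\in S$, the hypothesis and (1) give
$$\int_0^1(v'-\sigma)_+\,dx\ge\max_x\big(v(x)-\sigma x\big)=\max_x\big(\hat v(x)-\sigma x\big)\ge h(\sigma)=\int_0^1(u'-\sigma)_+\,dx.\tag{15}$$
Since $h(s_+)>0$, we have $\max v'>s_+$. By reflection, $\min v'<s_-$. So $V$ and $W$ exist, by the mapping property of $A$ and its reflected version.

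The function $N=N_{V,W}$ is positive exactly on $(\min v',\max v')$. By (2), (15) and $\int v'=\int u'=0$,
$$\int_0^1N(v')\,dx\le\int_0^1N(u')\,dx=P.$$
The absolutely continuous function $v'$ traverses the whole interval where $N>0$. Therefore, by Hölder's inequality,
$$0<Q\le\int_0^1N(v')^r\,g(v')|v''|\,dx\le E(v)^q\Big(\int_0^1N(v')\,dx\Big)^r\le E(v)^qP^r.\tag{16}$$
In particular $P>0$. Also $P\le\overline M$, because $N\le\ell_0=\overline M$. Lemmas 7 and 6 now give (14). $\square$

Define the infimum at infinite slope by
$$m_\infty(\psi)=\lim_{B\to\infty}\inf\{E(v):v\in K_\psi,\ \|v'\|_\infty\ge B\}.$$

**Proof of Theorem 1.** By Proposition 8, $u$ is a minimizer.

Let $v$ be any minimizer. Then (14) and Lemma 6 force $V=V_-$ and $W=V_+$. So $N=M$, and $v'$ has range $[b,a]$. Equality in Hölder's inequality in (16) gives $(g(v')|v''|)^p=\lambda M(v')$ for some $\lambda>0$. As $v$ is itself critical, $v''<0$ on $(0,1)$. The inverse of $v'$ is therefore $s\mapsto\lambda^{-q}x(s)$. Its value at $b$ is $1$, so $\lambda=1$ and $v=u$.

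If $\max v'\to\infty$ in Proposition 8, then $V\to0$. If $\min v'\to-\infty$, then $W\to0$. Hence
$$m_\infty(\psi)^q\ge m(\psi)^q+\overline M^{\,-r}\min\{Z(0),Z^*(0)\}>m(\psi)^q.\tag{17}$$
So every minimizing sequence $(v_j)$ has bounded slopes, and is therefore bounded in $W^{2,p}$. Every subsequence has a further subsequence that converges weakly in $W^{2,p}$ and in $C^1$ to some $v\in K_\psi$. Along it, $g(v_j')v_j''\rightharpoonup g(v')v''$ in $L^p$. Thus $v$ is a minimizer, and $v=u$. The $L^p$ norms of $g(v_j')v_j''$ converge to that of the limit, so the convergence is strong. $\square$

The same compactness argument shows, for any obstacle, that a minimizing sequence with bounded slopes yields a minimizer. Together with (17), this gives
$$\psi\text{ is solvable}\iff m(\psi)<m_\infty(\psi).\tag{18}$$

## 4. Sharp existence

### 4.1. The barriers

The function $\Theta=Y/X$ is strictly increasing on $\mathbb R$, since $\Theta'=g\,(Y-sX)/X^2>0$. The first coordinate of the curve defining $R$ is $1/(1+s\Theta(s))$. It decreases from $1$ to $0$, so $R$ is well defined.

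Points $(x,y)$ on the graph of $R$ satisfy $y/x=\Theta((1-x)/y)$. The left side increases with $y$ and the right side decreases. Thus, for $0<x<1$ and $y>0$,
$$y<R(x)\iff \frac yx<\Theta\Big(\frac{1-x}{y}\Big).\tag{19}$$

The function $f=X+sY$ satisfies $f(0)=c/2$, $f'=qY>0$ and $f(\infty)=\infty$. Let $\bar s>0$ solve $f(\bar s)=c$, and put $\bar x=X(\bar s)/c<\frac12$. Points of the graphs of $R$ and $U$ with the same parameter $s$ lie on the same ray from the origin. By strict concavity of $U$,
$$R<U\ \text{ on }(0,\bar x),\qquad R>U\ \text{ on }(\bar x,1).\tag{20}$$
This proves the description of $L$ given in §1.

### 4.2. Blow-up of the slope

**Lemma 9.** *Let $u_j$ be critical for $\tau_j\psi$, where $\tau_j\to\tau>0$, and suppose that $u_j'(0)\to\infty$. Along a subsequence, there are contact points of $u_j$ converging to some $x_\infty\in(0,1)$ such that one of the following holds:*

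*(A) $\tau\psi(x_\infty)=U(x_\infty)$ and $\liminf E(u_j)\ge c^p$;*

*(B) $\tau\psi(x_\infty)\ge R(x_\infty)$.*

*If $\psi$ is symmetric, then (A) holds.*

*Proof.* We use the notation of §2 with an index $j$ and pass to subsequences freely. Constants $C$ do not depend on $j$.

*Bounds.* Since $u_j\ge0$, all contact points lie in a fixed interval $[\eta,1-\eta]$. The $u_j$ are concave, and $\tau_j\max\psi\le\max u_j\le h_*$ by Lemma 5(iii). So at contact points $|u_j'|\le C$ and $u_j\ge1/C$.

Lemma 5(i) at $\sigma_j(0)$ bounds $\overline M_j$ from above. The inequality $1=\int\rho_j\ge\overline M_j^{\,-q}\int_0^{a_j}g$ bounds it from below. We may thus assume $\overline M_j\to\mu\in(0,\infty)$. Moreover,
$$\varepsilon_j:=|V_{-,j}|=\frac{M_j(s_{+,j})}{a_j-s_{+,j}}\to0.$$

*A limit formula.* Suppose that $\zeta_j\in S_j$, $\zeta_j\to\zeta$ and $M_j(\zeta_j)\to\mu$. We claim that
$$\big(x_j(\zeta_j),y_j(\zeta_j)\big)\to\mu^{-q}\big(X(\zeta),Y(\zeta)\big).\tag{21}$$
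By concavity,
$$M_j(\zeta_j)\frac{a_j-s}{a_j-\zeta_j}\le M_j(s)\le\overline M_j\qquad\text{on }[\zeta_j,a_j].$$
So $\rho_j\to\mu^{-q}g$ pointwise on $(\zeta,\infty)$, and $\rho_j\le Cg$ on $[\zeta_j,a_j/2]$. On the remaining interval,
$$\int_{a_j/2}^{a_j}(1+s)\rho_j\,ds\le Ca_j^{-1-r}\int_{a_j/2}^{a_j}\Big(1-\frac s{a_j}\Big)^{-q}ds\le Ca_j^{-r}\to0.$$
Dominated convergence gives (21).

*Case A: $V_{+,j}\to0$.* If $\psi$ is symmetric, we are in this case, because Theorem 1 gives $V_{+,j}=\varepsilon_j$.

Let $\zeta_j=\sigma_j(0)\to\zeta$. Since $\overline M_j\le V_{+,j}(\zeta_j-b_j)$, we have $b_j\to-\infty$. Hence (21) also applies after reflection, and gives $1-x_j(\zeta_j)\to\mu^{-q}X(-\zeta)$. As $X(\zeta)+X(-\zeta)=c$, we obtain $\mu^q=c$. So the limit point in (21) lies on the graph of $U$. By (1), it also lies on the graph of $\tau\psi$. Finally, Hölder's inequality gives $E(u_j)^q\ge\int_{b_j}^{a_j}g\to c$. This proves (A).

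*Case B: $\inf_jV_{+,j}>0$.* For $0\le W\le V_{+,j}$, the reflected form of Lemma 5(ii) says
$$\int_W^{V_{+,j}}\big(1-n_j(\sigma_j(t))\big)\,dt\ge0.$$
By (6), the integral of the same function over $[V_{-,j},V_{+,j}]$ equals $\varepsilon_j$. For large $j$ we may take $W=\sqrt{\varepsilon_j}$, and obtain
$$\int_{-\varepsilon_j}^{\sqrt{\varepsilon_j}}\big(1-n_j(\sigma_j(t))\big)\,dt\le\varepsilon_j.$$
Hence there are $t_j\to0$ such that $\zeta_j=\sigma_j(t_j)$ satisfies $n_j(\zeta_j)\ge1-\sqrt{\varepsilon_j}$. By the definition of $\sigma_j$, we have $M_j(\zeta_j)\ge\overline M_j-C|t_j|$. So (21) applies along a subsequence with $\zeta_j\to\zeta$.

The limit point $(x_\infty,y_\infty)$ satisfies $y_\infty=\tau\psi(x_\infty)$ and $x_\infty+\zeta y_\infty\ge1$. Therefore
$$\frac{y_\infty}{x_\infty}=\Theta(\zeta)\ge\Theta\Big(\frac{1-x_\infty}{y_\infty}\Big),$$
and (19) gives (B). $\square$

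### 4.3. Proof of Theorem 2

**Necessity.** Part (a) is Lemma 5(iii). It also gives the necessity in (c).

For (d), let $u$ be the minimizer for a cone. Since $u''<0$, the only possible contact point is the tip. Thus $S=\{s_+\}$ and $(x(s_+),y(s_+))=(x_0,y_0)$. By (6),
$$x_0+s_+y_0=\frac{V_+}{V_+-V_-}<1.$$
We can therefore choose $s$ with $\max\{s_+,0\}<s<\min\{a,(1-x_0)/y_0\}$. Concavity of $u$ and Lemma 5(iv) give
$$\frac{y_0}{x_0}\le\frac{y(s)}{x(s)}<\Theta(s)<\Theta\Big(\frac{1-x_0}{y_0}\Big).$$
By (19), $y_0<R(x_0)$. Reflection gives $y_0<R(1-x_0)$, and (a) gives $y_0<U(x_0)$. So $y_0<L(x_0)$.

**A continuity argument.** For any obstacle $\psi$, let
$$\mathcal T=\{\tau>0:\tau\psi\text{ is solvable}\}.$$
For $\lambda>0$ we have $K_{\lambda\psi}=\lambda K_\psi$ and $g(\lambda s)\le\max\{1,\lambda^{-3}\}g(s)$. Consequently,
$$E(\lambda v)\le\max\{\lambda,\lambda^{-2}\}^p\,E(v).\tag{22}$$
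So $m(\tau\psi)$ and $m_\infty(\tau\psi)$ depend continuously on $\tau$. By (18), $\mathcal T$ is open.

We have $m(\tau\psi)\to0$ as $\tau\to0$, because $E(\tau v)\le\tau^p\|v''\|_p^p$. On the other hand, every $v\in\mathcal W$ has a point of zero slope, so $E(v)^q\ge\int_0^{\|v'\|_\infty}g$. Thus $m_\infty\ge(c/2)^p$, and $\mathcal T$ contains all small $\tau$.

Now let $\tau_j\in\mathcal T$ converge to some $\tau>0$ with $\tau\notin\mathcal T$, and let $u_j$ be the minimizers. Then
$$\|u_j'\|_\infty\to\infty.\tag{23}$$
Otherwise, by (22), a subsequence of $(\tau/\tau_j)u_j$ would be a minimizing sequence for $\tau\psi$ with bounded slopes, and $\tau\psi$ would be solvable.

**Sufficiency in (b), (c) and (d).** Suppose that $1\notin\mathcal T$. Then there is a smallest $\tau\in(0,1]$ outside $\mathcal T$, and (23) holds for $\tau_j\uparrow\tau$. Apply Lemma 9, after reflection if necessary. It gives a limit $x_\infty$ of contact points with
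$$\psi(x_\infty)\ge\tau\psi(x_\infty)\ge L(x_\infty).$$
This proves (b). For a cone, $x_\infty=x_0$, which proves (d). For symmetric $\psi$, alternative (A) gives $\psi(x_\infty)\ge U(x_\infty)$, which proves (c).

**Part (e).** The bound $m(\psi)\le c^p$ holds for every obstacle [4, Proposition 4.2]. For the reverse inequality, define an auxiliary obstacle $\chi$ as follows.

* If $\psi$ is symmetric and not solvable, let $\chi=\tau_*\psi$, where $\tau_*=\min_{\{\psi>0\}}U/\psi$. By (c), $\tau_*\le1$.
* In the other case, let $\chi$ be a cone with tip $(x_0,U(x_0))$.

By (c) or (d), $\tau\chi$ is solvable for $\tau<1$ but not for $\tau=1$. Take $\tau_j\uparrow1$, with minimizers $u_j$. By (23), Lemma 9 applies, after reflection if necessary. Alternative (A) holds in both cases, since for the cone (B) is excluded by (20). So $\liminf E(u_j)\ge c^p$ along a subsequence.

Every $v\in K_\psi$ satisfies $\hat v\ge\widehat{\psi_+}\ge u_j$ on the contact set of $u_j$. Proposition 8 gives $E(v)\ge E(u_j)$, and hence $m(\psi)\ge c^p$. The last assertion of (e) follows from $\widehat{\psi_+}(\frac12)\ge\frac12\max\psi$. $\square$

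## 5. Symmetry breaking for other weights

**Proof of Proposition 4.** Choose a smooth, even, positive function $\gamma$ with $s\gamma(s)\in L^1(\mathbb R)$ such that
$$\gamma=1\ \text{ on }[-1,1],\qquad 440\int_1^{10}\gamma^2<0.04,\qquad \int_0^\infty\gamma>2.$$
Let $E_\gamma(v)=\int_0^1\gamma(v')^2v''^2\,dx$, and let $\psi$ be a symmetric cone of height $0.3$.

Every symmetric $v\in K_\psi$ has $E_\gamma(v)\ge4$. Indeed, if $\|v'\|_\infty\ge1$, then $v'$ traverses $[-1,1]$, and the Cauchy–Schwarz inequality gives the bound. Otherwise we use $v(\frac12)=-\frac12\int_0^1\min\{x,1-x\}\,v''\,dx$ to get
$$E_\gamma(v)=\int_0^1v''^2\,dx\ge48\,v(\tfrac12)^2\ge4.32.$$

Now define $v$ by $v(0)=0$, $v'(0)=0.8$ and
$$v''(x)=\begin{cases}-4.8\,x,&0<x<0.5,\\ -2.5,&0.5<x<0.98,\\ -440,&0.98<x<1.\end{cases}$$
At $x=0.5$, $0.98$ and $1$, the pair $(v,v')$ equals $(0.3,\,0.2)$, $(0.108,\,-1)$ and $(0,\,-9.8)$, respectively. As $v$ is concave, it belongs to $K_\psi$. Its energy is
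$$E_\gamma(v)=0.96+3+440\int_1^{9.8}\gamma^2<4.$$
Thus $\inf_{K_\psi}E_\gamma<4<(\int_0^\infty\gamma)^2$. Minimizing sequences therefore have bounded slopes, and a minimizer exists, as in [4, Theorem 4.3]. Its energy is less than $4$, so it is not symmetric. $\square$
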